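\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\coker{\operatorname{coker}}
\newcommand\im{\operatorname{im}}
\newcommand\rank{\operatorname{rank}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oR}{\overline{R}}

\begin{document}
\title{Normal form for space curves in a multiple plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

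\begin{abstract}
We extend the normal form for curves in a double plane to curves in a plane of any
multiplicity $m$, and in fact to curves on any surface in $\PP^3$. We show that every
graded module of finite length is, up to shift, the Hartshorne-Rao module of a curve
supported on any given plane curve. For modules presented as in the double plane case
we find the least possible $m$. For $m\le 2$ the entries of the normal form can be
chosen freely. We prove that in characteristic zero this is optimal: the families of
curves with fixed cohomology in an $m$-fold plane have only unirational components if
and only if $m\le 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Chiarli, Greco and Nagel \cite{CGN}, continuing work of Hartshorne and Schlesinger
\cite{HS}, found the equations of all curves in a double plane $2H\subset\PP^3_K$. Let
$R=K[x,y,z,t]$, $S=K[y,z,t]$ and $H=\{x=0\}$. Their main theorem says that the ideal of
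such a curve is
\begin{equation}\label{eq-CGN}
(x^2,\ xp,\ phA_1+xB_1,\ \dots,\ phA_{s+1}+xB_{s+1}),
\end{equation}
where
\begin{equation}\label{eq-B}
B=\left[\begin{array}{cc} A&\begin{array}{c} f_1\\ \vdots\\ f_s\end{array}\\
p_1\ \dots\ p_{s+1}&f_{s+1}\end{array}\right]\in S^{s+1,s+2}
\end{equation}
is a homogeneous matrix, $A_i$ and $B_i$ are the minors obtained by omitting column
$i$, $p=(-1)^sB_{s+2}$, and $h\in S$ is a form. The first $s$ rows of $B$ make up a
presentation matrix $M=[A\ f]$ of the Hartshorne-Rao module over $S$. Apart from open
conditions, the only restriction on $B$ is $\varepsilon(M)\le 1$, where $A=(a_{i,j})$ and
$$
\varepsilon(M):=\deg a_{1,1}+\sum_{j=1}^s\deg a_{j,j+1}-\deg f_1 .
$$

The remaining quadrics were treated by Di Gennaro and Nagel \cite{DN}, and the geometric
description of \cite{HS} was carried over to other double surfaces by Nollet and
Schlesinger \cite{NS}. For arbitrary curves there is Amasaki's structure theorem
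\cite{A}, which is of a different kind, being based on Weierstrass preparation. We do not
know of an earlier extension of \eqref{eq-CGN} to the planes $mH=\{x^m=0\}$ with $m\ge3$.
Here we give one for every $m$, and we determine for which $m$ a normal form with free
entries can exist.

It costs nothing to allow an arbitrary surface of degree $m$. In suitable coordinates its
equation is
$$
F=c_mx^m+\dots+c_1x+c_0,\qquad c_i\in S,\quad c_m=1 .
$$
Let $G_0$ and $G_1$ be graded free $S$-modules of ranks $s\ge0$ and $s+m$, and consider
homogeneous matrices
$$
M\colon G_1\to G_0,\qquad X\colon G_1(-1)\to G_1,\qquad v\colon G_1\to S(1-m),
$$
where $M$ has its entries in $\fm=(y,z,t)S$. We write $\Lambda\equiv\Lambda'$ if every
row of $\Lambda-\Lambda'$ is an $S$-linear combination of the rows of $M$. We call
$(M,X,v)$ an \emph{$F$-triple} if
\begin{itemize}
\item[(T1)] the maximal minors of $M$ have no common zero in $H$;
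\item[(T2)] $MX=YM$ for some matrix $Y$, and $F(X):=\sum c_iX^i\equiv0$;
\item[(T3)] the square matrix formed by the rows of $M$ and by $v,vX,\dots,vX^{m-1}$ has
a non-constant determinant $\Delta$.
\end{itemize}
Two triples are \emph{equivalent} if, after graded changes of bases in $G_0$ and $G_1$,
we have $M=M'$, $X\equiv X'$ and $v\equiv v'$. We put
\begin{equation}\label{eq-b}
b:=\sum_{i=1}^m c_i\sum_{k=0}^{i-1}x^{i-1-k}\,vX^k,\qquad
\cB:=\begin{bmatrix}M\\ b\end{bmatrix}\in R^{s+1,s+m}.
\end{equation}
For $F=x^m$ this reads $b=x^{m-1}v+x^{m-2}vX+\dots+vX^{m-1}$.

\begin{theorem}\label{thm-normal}\mbox{}
\begin{itemize}
\item[(a)] For every curve $C$ on the surface $\{F=0\}$ there is an $F$-triple
$(M,X,v)$, unique up to equivalence, such that
\begin{equation}\label{eq-ideal}
I_C=(F)+(bw\mid w\in\ker M).
\end{equation}
\item[(b)] Conversely, for every $F$-triple the ideal \eqref{eq-ideal} is the homogeneous
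ideal of a curve $C$ of degree $\deg\Delta$. It is the saturation of the ideal generated
by $F$ and the maximal minors of $\cB$. The Hartshorne-Rao module of $C$ is presented by
$M$ over $S$ and by $[\,xE_s-Y\ \ M\,]$ over $R$, where $E_s$ is the identity matrix.
\end{itemize}
\end{theorem}

The triple also yields a free resolution of $I_C$ (Proposition \ref{prop-res}) and, for
$F=x^m$, the chain of plane curves attached to $C$ (Proposition \ref{prop-flag}). For
$F=x^2$ the equations (T2) can be solved, and the solution gives back \eqref{eq-CGN}
(Proposition \ref{prop-double}).

We turn to the possible Hartshorne-Rao modules. For a graded $R$-module $N$ of finite
length let $\cL_N$ be the set of curves whose Hartshorne-Rao module is a shift of $N$. By
\cite{R} it is an even liaison class. Corollary \ref{cor-modules} gives a matrix criterion
for $\cL_N$ to contain a curve in $mH$. The next result shows that every class does so for
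large $m$, and it gives the exact form that the inequality $\varepsilon(M)\le1$ takes for
arbitrary $m$.

\begin{theorem}\label{thm-modules}
Let $N\neq0$ be a graded $R$-module of finite length.
\begin{itemize}
\item[(a)] For every curve $P\subset H$, for instance a line, $\cL_N$ contains a curve
with the same support as $P$.
\item[(b)] Assume that $N$ is presented by $[\,xE_s\ M\,]$, where
$M=[A\ f]\in S^{s,s+2}$ has entries in $\fm$ and its last column has maximal degree. Then
for $m\ge2$ the following are equivalent:
\begin{itemize}
\item[(i)] $\cL_N$ contains a curve in $mH$;
\item[(ii)] $\cL_N$ contains a curve on some surface of degree $m$;
\item[(iii)] $\varepsilon(M)\le m-1$.
\end{itemize}
\end{itemize}
\end{theorem}

In both parts the curves are constructed explicitly.

One would like to solve (T2) for every $m$, so as to list all curves in $mH$ by formulas
like \eqref{eq-CGN}, with free entries whose degrees determine the cohomology. This turns
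out to be impossible as soon as $m\geq 3$. Let $H_{d,g}(mH)$ be the reduced Hilbert scheme
of curves of degree $d$ and genus $g$ in $mH$. Its \emph{cohomology strata} are the locally
closed subsets obtained by fixing all the numbers $h^0(\cI_C(j))$ and $h^1(\cI_C(j))$, as
in \cite{MDP}. Over an uncountable field, a countable list of such formulas would force
all components of these strata to be unirational.

\begin{theorem}\label{thm-families}
Assume that $K$ has characteristic zero.
\begin{itemize}
\item[(a)] If $m\le2$, every irreducible component of every cohomology stratum of
$H_{d,g}(mH)$ is unirational.
\item[(b)] If $m\ge3$, then for suitable $d,g$ some irreducible component of a cohomology
stratum of $H_{d,g}(mH)$ dominates the moduli space $\cM_{1,11}$ of $11$-pointed curves of
genus one. Hence it is not unirational.
\item[(c)] If $m\ge12$, the conclusion of {\rm(b)} also holds for an irreducible component
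of some $H_{d,g}(mH)$ itself.
\end{itemize}
\end{theorem}

We do not decide whether (c) extends to $3\le m\le11$.

Theorem \ref{thm-normal} is proved in Section \ref{sec-triples} by projecting from a
point. The idea of replacing a module on a finite cover by a module with an endomorphism
is well known. It underlies the spectral correspondence \cite{BNR} and, for multiple
hyperplanes, Mohan Kumar's construction of vector bundles \cite{MK}, \cite{AP}. Section
\ref{sec-multiple} specializes to $mH$ and contains the proof of Theorem
\ref{thm-modules}. Theorem \ref{thm-families} is proved in Section \ref{sec-families}.

\section{Standing Notation and Preliminaries}\label{sec-notation}

We keep the notation of the introduction and add the following.
\begin{itemize}
\item The field $K$ is algebraically closed. Its characteristic is arbitrary except in
Section \ref{sec-families}.
\item A curve is a non-empty closed subscheme $C\subset\PP^3$ all of whose associated
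components have dimension one. Its saturated ideal is $I_C$, and its Hartshorne-Rao module
is $M_C=H^1_*(\cI_C)$.
\item $\oR:=R/(F)$. This is a free $S$-module with basis $1,x,\dots,x^{m-1}$.
\item Maps of graded modules have degree zero. The degree of an entry of a homogeneous
matrix is the one prescribed by the grading, even if the entry is zero.
\item $I_k(\Lambda)$ is the ideal of $k$-minors of a matrix $\Lambda$, with
$I_0(\Lambda)=(1)$. We write $(-)^*=\Hom_S(-,S)$.
\end{itemize}

Let $M\colon G_1\to G_0$ be a homogeneous matrix over $S$ with $s$ rows. For each set $J$
of $s+1$ columns there is a vector $u_J\in G_1$ such that, for every row $\lambda$, the
product $\lambda u_J$ is the minor of
$\left[\begin{smallmatrix}M\\ \lambda\end{smallmatrix}\right]$ on the columns $J$. Clearly
$Mu_J=0$. We call the $u_J$ the \emph{Cramer syzygies} of $M$.

\begin{lemma}\label{lem-syz}
Assume that $N=\coker M$ has finite length and that $M$ has entries in $\fm$. Put
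$W=\ker M$.
\begin{itemize}
\item[(i)] $0\to G_0^*\to G_1^*\to W^*\to0$ is a minimal free resolution. Thus every map
from $W$ to a free module extends to $G_1$, and a matrix $\Lambda$ vanishes on $W$ if and
only if $\Lambda\equiv0$.
\item[(ii)] $H^2_\fm(W)\cong N$, functorially in $M$.
\item[(iii)] $I_s(M)W$ lies in the submodule generated by the Cramer syzygies.
\item[(iv)] If $M$ has $s+2$ columns, then the Cramer syzygies generate $W$ minimally, and
the Hilbert functions of $W$ and $N$ depend only on $G_0$ and $G_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Split $0\to W\to G_1\to G_0\to N\to0$ into two short exact sequences. Then (i) follows
from $\Ext^i_S(N,S)=0$ for $i\le2$, and (ii) from $H^i_\fm(S)=0$ for $i\le2$.

For (iii), let $\mu\ne0$ be the minor of $M$ on a set $J_0$ of $s$ columns, and let
$w\in W$. For $j\notin J_0$ the $j$-th entry of $u_{J_0\cup\{j\}}$ is $\pm\mu$. Hence, with
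suitable signs, $\mu w-\sum_{j\notin J_0}\pm w_ju_{J_0\cup\{j\}}$ is a syzygy involving only
the columns in $J_0$. These columns are independent, so it is zero.

Part (iv) is trivial for $s=0$. For $s\ge1$ the ideal $I_s(M)$ has codimension $3$, so the
Buchsbaum-Rim complex is a minimal free resolution of $N$ (\cite{E}, Theorem A2.10).
\end{proof}

\section{Ideals defined by triples}\label{sec-triples}

In this section $F$ is any form of degree $m$ that is monic in $x$. Suppose that $M$
satisfies (T1) and put $W=\ker M$. By Lemma \ref{lem-syz}(i), condition (T2) says exactly
that $XW\subset W$ and $F(X)W=0$. In other words, $W$ is a graded $\oR$-module on which
$x$ acts as $X$. The definition of $b$ gives the identity
\begin{equation}\label{eq-telescope}
b\,(xE_{s+m}-X)=Fv-vF(X).
\end{equation}

\begin{lemma}\label{lem-beta}
Assume {\rm(T1)} and {\rm(T2)}. Then $\beta\colon W\to\oR$, $w\mapsto bw$, is the unique
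$\oR$-linear map such that the coefficient of $x^{m-1}$ in $\beta(w)$ is $vw$ for all
$w\in W$.
\end{lemma}

\begin{proof}
By \eqref{eq-telescope} we have $x\beta(w)=\beta(Xw)$ in $\oR$, and the coefficient of
$x^{m-1}$ in $b$ is $v$. The image of the difference of two such maps is an ideal of $\oR$
in which every element has zero coefficient at $x^{m-1}$. This ideal is zero, since a
non-zero element of degree $i<m$ in $x$ could be multiplied by $x^{m-1-i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-normal}]
(b). Let $V\colon G_1\to\oR$ be the $S$-linear map $w\mapsto bw$. The coefficient of
$x^{m-1-k}$ in $b$ is $vX^k$ plus a combination of the $vX^l$ with $l<k$. So the square
matrix
$$
Q=\begin{bmatrix}M\\ V\end{bmatrix}\colon G_1\to G_0\oplus\oR
$$
has determinant $\pm\Delta$. Therefore $Q$ is injective, and $\Gamma=\coker Q$ is a
Cohen-Macaulay $S$-module of dimension $2$ and multiplicity $\deg\Delta$. The snake lemma
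gives an exact sequence
$$
0\to W\xrightarrow{\ \beta\ }\oR\to\Gamma\to\coker M\to0 .
$$
Let $I$ be the right-hand side of \eqref{eq-ideal}. By Lemma \ref{lem-beta}, $\beta(W)$ is
an ideal of $\oR$, so it equals $I/(F)$. Thus $R/I$ is an $S$-submodule of finite colength
in $\Gamma$. As $R/I$ is finite over $S$, all its associated primes over $R$ have dimension
$2$. Hence $I$ is the saturated ideal of a curve $C$ of degree $\deg\Delta$.

Since $\oR$ is free over $S$, Lemma \ref{lem-syz}(ii) gives
$$
M_C\cong H^1_\fm(R/I)\cong H^2_\fm(W)\cong\coker M .
$$
By functoriality, $x$ acts on $\coker M$ as $Y$. This yields both presentations.

The maximal minors of $\cB$ are the forms $bu_J$. So $I'=(F)+I_{s+1}(\cB)$ is contained in
$I$. By Lemma \ref{lem-syz}(iii), the module $I/I'$ is annihilated by $(F)+I_s(M)R$, and
this ideal has no zero in $\PP^3$. Hence $I$ is the saturation of $I'$.

\smallskip
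(a). The module $\Gamma=H^0_*(\cO_C)$ is finitely generated over $\oR$, hence over $S$,
and it has depth and dimension $2$. The natural map $\oR\to\Gamma$ has kernel $I_C/(F)$
and cokernel $M_C$. Lift a minimal free cover $G_0\to M_C$ over $S$ to $\Gamma$, and let
$s=\rank G_0$. By the Auslander-Buchsbaum formula, the kernel $G_1$ of the surjection
$G_0\oplus\oR\to\Gamma$ is free of rank $s+m$. Let $M\colon G_1\to G_0$ and
$V\colon G_1\to\oR$ be the two components of its inclusion $Q$. Then $M$ has entries in
$\fm$ and cokernel $M_C$, so (T1) holds. Moreover $V$ maps $W=\ker M$ isomorphically onto
$I_C/(F)$.

Transport multiplication by $x$ to $W$ and extend it, using Lemma \ref{lem-syz}(i), to a
map $X\colon G_1(-1)\to G_1$. Then (T2) holds. Let $v$ be the coefficient of $x^{m-1}$ in
$V$. Lemma \ref{lem-beta} shows that $V$ and $\beta$ agree on $W$, which proves
\eqref{eq-ideal}. It also shows that $V$ is congruent to the coefficient matrix of $b$.
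Hence $\Delta=\pm\det Q$, and this is not constant because $\Gamma$ is a non-zero torsion
module.

Finally, suppose that $(M',X',v')$ defines the same curve. Then
$(\beta')^{-1}\beta\colon W\to W'$ is an isomorphism compatible with $X,X'$ and with
$v,v'$. Its dual lifts to an isomorphism of the minimal resolutions in Lemma
\ref{lem-syz}(i). So after changing bases we may assume that $M=M'$ and that the
isomorphism is the identity. Then $X\equiv X'$ and $v\equiv v'$.
\end{proof}

\begin{remark}\label{rem-quadric}
Equivalent triples have the same map $\beta$. Thus the curves on $\{F=0\}$ correspond
bijectively to the equivalence classes of $F$-triples. If $m=2$, then
$I_C=(F)+I_{s+1}(\cB)$ without saturating, by Lemma \ref{lem-syz}(iv).
\end{remark}

To resolve $I_C$, let $0\to G_3\xrightarrow{M_3}G_2\xrightarrow{M_2}W\to0$ be a minimal
free resolution over $S$. Choose homogeneous matrices $X_2,X_3$ with $XM_2=M_2X_2$ and
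$X_2M_3=M_3X_3$, and put $\widetilde G_i=G_i\otimes_SR$.

\begin{proposition}\label{prop-res}
The ideal $I_C$ has the graded free resolution
$$
0\to\widetilde G_3(-1)\xrightarrow{\alpha_3}\widetilde G_3\oplus\widetilde G_2(-1)
\xrightarrow{\alpha_2}\widetilde G_2\oplus R(-m)\xrightarrow{\alpha_1}I_C\to0,
$$
where
$$
\alpha_1=[\,bM_2\ \ F\,],\qquad
\alpha_2=\begin{bmatrix}M_3&xE-X_2\\0&-vM_2\end{bmatrix},\qquad
\alpha_3=\begin{bmatrix}X_3-xE\\ M_3\end{bmatrix}.
$$
It is minimal if and only if $X_2$, $X_3$ and $vM_2$ have their entries in $\fm$.
\end{proposition}

\begin{proof}
This is a complex by \eqref{eq-telescope}. The summand $R(-m)$ maps isomorphically onto
$(F)$. Dividing it out leaves the mapping cone of a lifting of
$$
x-X\colon (W\otimes_SR)(-1)\to W\otimes_SR .
$$
This map is injective, and its cokernel is the $R$-module $W\cong I_C/(F)$. Exactness
follows, and the last claim can be read off from the matrices.
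\end{proof}

\section{Curves in a multiple plane}\label{sec-multiple}

We first restate (T3). For any $F$, the matrix $M$ has rank $s$. So $\Delta\ne0$ means that
$v,vX,\dots,vX^{m-1}$ are linearly independent on the module $W$, which has rank $m$. Only
the first of these rows can be non-zero on $\ker X$. Hence every $F$-triple satisfies
\begin{equation}\label{eq-regular}
\rank(W\cap\ker X)\le1 .
\end{equation}
Now let $F=x^m$, so that $X^mW=0$. Multiplying a relation whose first term involves $vX^k$
by $X^{m-1-k}$, we see that under (T1) and (T2)
\begin{equation}\label{eq-nonzero}
\Delta\ne0\iff vX^{m-1}\not\equiv0 .
\end{equation}
If $s\ge1$, then $\Delta\in\fm$, and \eqref{eq-nonzero} is equivalent to (T3).

\begin{corollary}\label{cor-modules}
Let $N\ne0$ be a graded $R$-module of finite length. Then $\cL_N$ contains a curve in $mH$
if and only if $N$ is presented by a matrix $[\,xE_s-Y\ \ M\,]$, where $Y\in S^{s,s}$, the
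matrix $M\in S^{s,s+m}$ has entries in $\fm$, and there is $X\colon G_1(-1)\to G_1$ with
$$
MX=YM,\qquad X^m\equiv0,\qquad X^{m-1}\not\equiv0 .
$$
\end{corollary}

\begin{proof}
This follows from Theorem \ref{thm-normal} and \eqref{eq-nonzero}. For the sufficiency,
take for $v$ a row of the identity matrix with $vX^{m-1}\not\equiv0$, and shift the grading
accordingly.
\end{proof}

For a curve $C\subset mH$ and $0\le i<m$, let $g_i$ be the greatest common divisor of the
image of $I_C:x^i$ in $R/(x)=S$. It defines the one-dimensional part of the intersection of
$H$ with the $i$-th residual scheme of $C$. For $m=2$ these are the two plane curves used
in \cite{HS} and \cite{CGN}.

\begin{proposition}\label{prop-flag}
Put $v_i=vX^{m-1-i}$, and let $Q^{(i)}$ consist of the rows of $M$ followed by
$v_0,\dots,v_i$. Then the maximal minors of $Q^{(0)}$ define the subscheme $C\cap H$ of
$H$, and $g_0\cdots g_i$ is the greatest common divisor of the maximal minors of $Q^{(i)}$.
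\end{proposition}

\begin{proof}
We have $b=\sum x^iv_i$. The first claim follows on setting $x=0$ in $\cB$. By
\eqref{eq-ideal}, the image of $I_C:x^i$ in $S$ is $v_i(\ker Q^{(i-1)})$, where
$Q^{(-1)}=M$. Localize at a prime of height one and make $Q^{(m-1)}$ lower triangular by
column operations. The diagonal entries are non-zero, and the first $s$ of them are units
by (T1). The remaining ones are therefore $g_0,\dots,g_{m-1}$ up to units, which gives the
second claim.
\end{proof}

For a matrix $M=[A\ f]\in S^{s,s+2}$ we put
\begin{equation}\label{eq-ulambda}
u={}^t(A_1,-A_2,\dots,(-1)^sA_{s+1},0),\qquad\lambda=(0,\dots,0,1).
\end{equation}
Then $Mu=0$ and $\lambda u=0$. We can now solve (T2) for the double plane.

\begin{proposition}\label{prop-double}
Every $x^2$-triple is equivalent to one with $M=[A\ f]$ and $X=hu\lambda$ for some form
$h\in S$. Conversely, every such $X$ satisfies {\rm(T2)}.
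\end{proposition}

\begin{proof}
The module $W$ has rank $2$, and $X|_W$ is non-zero with square zero. So $W\cap\ker X$ is
a reflexive, saturated submodule of $G_1$ of rank one. It is therefore generated by one
vector $u'$, whose entries are coprime. By Lemma \ref{lem-syz}(iv), $u'$ is the vector of
signed maximal minors of $\left[\begin{smallmatrix}M\\ \lambda'\end{smallmatrix}\right]$
for some homogeneous row $\lambda'$. By the Hilbert-Burch theorem, the rows of this matrix
generate the relations among the entries of $u'$.

Since $XW\subset Su'$, Lemma \ref{lem-syz}(i) gives $X\equiv u'\mu$ for a row $\mu$ with
$\mu u'=0$. Hence $\mu\equiv h\lambda'$ for a form $h\neq 0$, and we may assume that
$X=hu'\lambda'$.

Suppose that all entries of $\lambda'$ lie in $\fm$. Then the entries of $u'$ lie in $\fm$
and are minimal generators of their ideal, so none of them is zero. Thus $X$ has a non-zero
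diagonal entry of degree at least $2$. This is impossible, because the diagonal entries of
a map $G_1(-1)\to G_1$ are linear. So a change of basis makes $\lambda'=\lambda$, and then
$u'$ is a scalar multiple of $u$. The converse holds since $MX=0$ and $X^2=0$.
\end{proof}

Writing $v=(p_1,\dots,p_{s+1},f_{s+1})$ we get $vu=p$ and $b=xv+ph\lambda$. Up to sign, the
maximal minors of $\cB$ are then $xp$ and the forms $phA_i+xB_i$. In view of Remark
\ref{rem-quadric}, this is the normal form \eqref{eq-CGN}. The same matrices $B$ produce
curves in higher multiples of $H$ under a weaker degree condition.

\begin{proposition}\label{prop-exist}
Let $m\ge2$ and $s\ge1$. Let $B$ be a homogeneous matrix as in \eqref{eq-B} such that
$M=[A\ f]$ has entries in $\fm$ and satisfies {\rm(T1)}, and such that
$p=(-1)^sB_{s+2}\ne0$. Let $h\in S$ be a non-zero form of degree $m-1-\varepsilon(M)$. Then
$$
(x^m,\ xp,\ phA_1+x^{m-1}B_1,\ \dots,\ phA_{s+1}+x^{m-1}B_{s+1})
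$$
is the homogeneous ideal of a curve whose Hartshorne-Rao module is presented by
$[\,xE_s\ M\,]$.
\end{proposition}

\begin{proof}
Let $G'$ be the source of $M$, graded so that the last row of $B$ is a map
$v\colon G'\to S(1-m)$. If the last basis vector of $G'$ has degree $n$, then the vector
$u$ of \eqref{eq-ulambda} has degree $n+\varepsilon(M)$. Put
$$
G_1=G'\oplus Se_1\oplus\dots\oplus Se_{m-2},\qquad \deg e_i=\deg u-(m-1-i),
$$
and write $e_{m-1}=u$. Extend $M$ and $v$ by zero on the new summands. Define
$$
Xw=h\lambda(w)e_1\quad(w\in G'),\qquad Xe_i=e_{i+1}\quad(1\le i\le m-2).
$$
By the choice of $\deg h$, the map $X$ raises degrees by one. We have $MX=0$, $Xu=0$ and
$X^m=0$. Moreover $vX^{m-1}$ equals $ph\lambda$ on $G'$. The row $\lambda$ does not vanish
on $W_0=\ker(M|_{G'})$, by Lemma \ref{lem-syz}(i) and because $M$ has entries in $\fm$. So
by \eqref{eq-nonzero} we have an $x^m$-triple, with $Y=0$.

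Now $be_i=x^ip$ for $1\le i\le m-1$, and $b=x^{m-1}v+ph\lambda$ on $G'$. Evaluating $b$ on
$e_1,\dots,e_{m-2}$ and on the Cramer syzygies that generate $W_0$, we find that
\eqref{eq-ideal} is the stated ideal.
\end{proof}

For $s=1$, ideals of this shape are familiar from the study of Koszul modules in
\cite{MDP}, Chapter IV. The next result shows that the degree condition cannot be improved.

\begin{proposition}\label{prop-lower}
Let $N\ne0$ be a graded $R$-module of finite length with $xN=0$, and let
$M_0\colon G'\to G_0$ be its minimal presentation over $S$. Let $r$ be the rank of
$W_0=\ker M_0$, let $n$ be the largest degree of a basis vector of $G'$, and let
$n+\varepsilon$ be the least degree of a non-zero element of $W_0$. If a curve of $\cL_N$
lies on a surface of degree $m$, then
$$
m\ \ge\ r+(r-1)\max\{0,\varepsilon-1\}.
$$
\end{proposition}

\begin{proof}
Adding multiples of $x$ to $y,z,t$ does not change their action on $N$. So we may assume
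that the surface misses $(1:0:0:0)$, that is, its equation $F$ is monic in $x$. Let
$(M,X,v)$ be an $F$-triple of the curve. After shifting $N$ we can write
$G_1=G'\oplus G''$ and $M=[M_0\ 0]$, where $G''$ is free of rank $m-r$. Since $xN=0$, we
have $Y=MZ$ for some homogeneous matrix $Z$. Replacing $X$ by $X-ZM$ we achieve $MX=0$, so
$$
XG_1\subset W=W_0\oplus G''.
$$

Fix an integer $k$ with $n<k<n+\varepsilon$. Let $U$ and $U_k$ be the summands of $G''$
spanned by the basis vectors of degree less than $k$ and equal to $k$, respectively. The
module $G'\oplus U$ is generated in degrees at most $k-1$, and every element of $W$ of
degree at most $k$ lies in $U\oplus U_k$. Hence $X$ maps $W_0\oplus U$ into $U\oplus U_k$.
By \eqref{eq-regular} this forces $\rank U_k\ge r-1$. Summing over $k$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-modules}]
(b). The implication (i) $\Rightarrow$ (ii) is trivial. By the Buchsbaum-Rim resolution,
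$M$ is a minimal presentation of $N$ over $S$. By Lemma \ref{lem-syz}(iv) and the
assumption on the last column, $u$ is a non-zero syzygy of $M$ of least degree. So
Proposition \ref{prop-lower} applies with $r=2$ and $\varepsilon=\varepsilon(M)$, and gives
(ii) $\Rightarrow$ (iii). As $u\ne0$, we can add a row to $M$ so that $p\ne0$. Then
Proposition \ref{prop-exist} gives (iii) $\Rightarrow$ (i).

\smallskip
(a). We use a variant of the standard way of building multiple structures as kernels (see
\cite{BF}). Let $q\in S$ be a power of the equation of $P$, of degree $\delta$ so large
that $qN=x^\delta N=0$. Put $R'=R/(x^\delta,q)$ and choose a free presentation
$$
\bigoplus_{j=1}^kR'(-n_j)\xrightarrow{\ \Phi\ }G\to N\to0
$$
over $R'$, with $k\ge2$ and $n_1\le\dots\le n_k$. Set
$$
a_j=(j-1)\delta+n_j-n_1,\qquad \mu_j=x^{a_j}q^{k-j},\qquad
\mathfrak a=(\mu_1,\dots,\mu_k).
$$
Then $\deg\mu_j=n_j+c$, where $c=(k-1)\delta-n_1$. By the Hilbert-Burch theorem,
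$R/\mathfrak a$ is Cohen-Macaulay of dimension $2$, and the relations among the $\mu_j$ are
generated by
$$
x^{a_{j+1}-a_j}\mu_j=q\,\mu_{j+1}\qquad(1\le j<k).
$$
Their coefficients lie in $(x^\delta,q)$. So there is a map $\mathfrak a\to G(-c)$ sending
$\mu_j$ to the $j$-th column of $\Phi$. Its kernel $I$ fits into an exact sequence
$$
0\to(\im\Phi)(-c)\to R/I\to R/\mathfrak a\to0 .
$$
Both $G$ and $R/\mathfrak a$ are Cohen-Macaulay of dimension $2$, with the same support as
$P$. Hence $I$ is the saturated ideal of a curve $C$ with this support, and
$$
M_C\cong H^1_\fm(R/I)\cong H^1_\fm(\im\Phi)(-c)\cong N(-c).
$$
Note that $x^\delta\mu_k\in I$, so $C\subset mH$ for $m=k\delta+n_k-n_1$.
\end{proof}

\section{Families of curves in a multiple plane}\label{sec-families}

In this section $K$ has characteristic zero. We construct curves in a multiple plane whose
deformations must all keep track of ten marked points on a plane cubic.

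Let $D\subset H$ be a smooth cubic and let $q_1,\dots,q_{10}\in D$ be distinct points.
Choose lines $L_j\subset H$ with $q_j\in L_j$ whose union meets $D$ in $30$ distinct
points. For each $j$ choose coordinates $y_j,z_j,t_j$ on $H$ with $L_j=\{y_j=0\}$ and
$q_j=\{y_j=z_j=0\}$. Given integers $e_j\ge m_j\ge3$, the surface
$$
t_j^{e_j}x=z_j^{e_j}y_j
$$
is smooth along $L_j$. Let $C_j$ be the divisor $m_jL_j$ on it, and put
$$
C=D\cup C_1\cup\dots\cup C_{10}.
$$
Then $C\subset mH$ for all $m\ge\max m_j$. Let $c$ be the length of the cokernel of
$\cO_{\PP^3}\to\cO_D\oplus\bigoplus_j\cO_{\PP^3}/\cI_{L_j}^3$. We use two choices of the
integers:
\begin{itemize}
\item[(I)] $m_j=3$ and $e_j=1+4^j(c+2)$;
\item[(II)] $m_j=e_j=j+2$.
\end{itemize}

\begin{lemma}\label{lem-local}\mbox{}
\begin{itemize}
\item[(i)] At each generic point of $C$, the maximal ideal is generated by $x$.
\item[(ii)] At $q_j$ the curve $C$ has embedding dimension at most $2$.
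\item[(iii)] The other two points of $D\cap L_j$ are not embedded points of $C\cap2H$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear. We drop the index $j$ from $y_j,z_j,t_j,e_j$ and dehomogenize. At a
point of $D\cap L_j$ let $w$ be a local equation of $D$ in $H$. Then $x,y,w$ are regular
parameters of $\PP^3$ there.

At $q_j$ we can write $(z/t)^e=aw+a'y^e$. Since $y^{e+1}$ vanishes on $C_j$, the smooth
surface germ $x=ayw$ contains both $C_j$ and $D$. This proves (ii).

At the other two points put $y'=y-(t/z)^ex$. The ideal of $C$ is
$$
(x^{m_j},y')\cap(x,w)=(x^{m_j},xy',wy').
$$
So the ideal of $C\cap2H$ is $(x^2,y')\cap(x,w)$, which is unmixed.
\end{proof}

\begin{proposition}\label{prop-rigid}
Let $T\subset H_{d,g}(mH)$ be an irreducible locally closed subvariety, parametrizing curves
$C_\tau$, with $C_0=C$ for a point $0\in T$. In case {\rm(I)} assume that $T$ lies in a
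cohomology stratum. Then, after replacing $T$ by a neighbourhood of $0$, there are smooth
cubics $D_\tau$, lines $L_{j,\tau}$ and points $q_{j,\tau}$, depending regularly on $\tau$
and equal to $D,L_j,q_j$ for $\tau=0$, such that:
\begin{itemize}
\item[(i)] the cycle of $C_\tau$ is $D_\tau+\sum m_jL_{j,\tau}$, and the lines meet
$D_\tau$ in $30$ distinct points;
\item[(ii)] $q_{j,\tau}$ is the only point of $D_\tau\cap L_{j,\tau}$ at which $C_\tau$ has
embedding dimension at most $2$.
\end{itemize}
\end{proposition}

\begin{proof}
We shrink $T$ around $0$ whenever necessary. Choose a point $o\in H\setminus C$ lying on no
line that joins one of the twenty points of Lemma \ref{lem-local}(iii) to an embedded point
of $C\cap2H$. Choose coordinates on $H$ with $o=\{z=t=0\}$. Then $(z:t)$ defines a finite
map $\pi$ from the total space $\mathcal C$ of the family to $\PP^1\times T$. The sheaf
$\cV=\pi_*\cO_{\mathcal C}$ is flat over $T$, and its fibres $\cV_\tau$ are torsion free on
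$\PP^1$. So it is a vector bundle of rank $d$. Multiplication gives commuting maps
$x,y\colon\cV\to\cV(1)$, and $x$ is nilpotent. The characteristic polynomial
$\chi_\tau\in S$ of $y$ on $\cV_\tau$ depends regularly on $\tau$. It is the equation of the
cycle of $C_\tau$, viewed as a divisor on $H$.

\smallskip
\emph{Step 1: the multiplicities do not change.}
Let $\rho(\tau)$ be the degree of the support of $C_\tau$. It equals the number of distinct
roots of $\chi_\tau$ as a polynomial in $y$. Let $\kappa(\tau)$ be the rank of the kernel of
$x$ on $\cV_\tau$. Then $\rho(\tau)\le\kappa(\tau)$, with equality if and only if $x$
generates the maximal ideal at every generic point of $C_\tau$. By Lemma
\ref{lem-local}(i) we have $\rho(0)=\kappa(0)=13$. Near $0$, semicontinuity gives
$\rho(\tau)\ge13\ge\kappa(\tau)$. So both functions are constant, and Lemma
\ref{lem-local}(i) holds for all $C_\tau$.

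Under specialization from the generic point of $T$ the roots of $\chi_\tau$ can only merge.
Their number is constant, hence so are their multiplicities. Thus
$$
\chi_\tau=\varphi_\tau\prod_{k\ge3}\psi_{k,\tau}^{\,k},\qquad
\deg\varphi_\tau=3,\quad\deg\psi_{k,\tau}=\#\{j\mid m_j=k\},
$$
where $\varphi_\tau\prod\psi_{k,\tau}$ is reduced.

The map $(\varphi,(\psi_k))\mapsto\varphi\prod\psi_k^k$, from a product of projective spaces
of forms to the projective space of forms of degree $d$, is finite. Remove from the target
the image of the locus where $\varphi\prod\psi_k$ is not reduced. This image contains no
$\chi_\tau$. Over its complement the map is injective. Its differential is injective there
too, because in characteristic zero the equation
$\dot\varphi/\varphi+\sum k\dot\psi_k/\psi_k=0$ forces $\varphi\mid\dot\varphi$ and
$\psi_k\mid\dot\psi_k$. So there it is a closed immersion. As $T$ is reduced,
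$\varphi_\tau$ and the $\psi_{k,\tau}$ depend regularly on $\tau$.

We may now assume that $D_\tau=\{\varphi_\tau=0\}$ is smooth and meets
$\{\prod\psi_{k,\tau}=0\}$ in $30$ distinct points. In case (II) the non-constant
$\psi_{k,\tau}$ are linear, and (i) is proved.

\smallskip
\emph{Step 2: in case {\rm(I)} the form $\psi_{3,\tau}$ is a product of linear forms.}
The bundle $\cV_0$ is a subsheaf of
$$
\cV'=\pi_*\cO_D\oplus\bigoplus_j\pi_*\cO_{C_j}.
$$
Its colength is at most $c$, because $\cI_{L_j}^3\subset\cI_{C_j}$. We have
$\pi_*\cO_D=\cO\oplus\cO(-1)\oplus\cO(-2)$. The conormal bundle of $L_j$ in the surface
defining $C_j$ is $\cO(e_j-1)$, so
$$
\pi_*\cO_{C_j}\cong\cO\oplus\cO(e_j-1)\oplus\cO(2e_j-2).
$$
By the choice of the $e_j$, the number $d'_j=2e_j-2$ differs by at least $c+2$ from the
degree of every other summand of $\cV'$.

Arrange the degrees of the summands of $\cV_0$ and of $\cV'$ in decreasing order. Each term
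of the first sequence is at most the corresponding term of the second, and the differences
add up to at most $c$. Let $d_j\in[d_j'-c,d_j']$ be the term corresponding to $d'_j$. Then
$d_j$ differs by at least $2$ from the degree of every other summand of $\cV_0$.

Denote by superscripts $\ge a$ and $>a$ the sums of the summands of the indicated degrees.
We have inclusions $\cV_0^{\ge d_j}\subset(\cV')^{\ge d'_j}$ and
$\cV_0^{>d_j}\subset(\cV')^{>d'_j}$ between sheaves of equal rank. Multiplication by $y$
sends a summand of degree $a$ into the twist of the summands of degree at least $a-1$.
Because of the gaps, it preserves all four subsheaves. Hence $y$ acts on the line bundle
$\cV_0^{\ge d_j}/\cV_0^{>d_j}$ by the same linear form in $z,t$ as on
$(\cV')^{\ge d'_j}/(\cV')^{>d'_j}$, that is, as on $\cO_{L_j}$.

The numbers $h^0(\cV_\tau(i))=h^0(\cO_{C_\tau}(i))$ are constant on a cohomology stratum. So
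$\cV_\tau\cong\cV_0$ for all $\tau$. By Grauert's theorem, the identity of $\cV_0$ extends
near $0$ to an isomorphism between $\cV$ and the pull-back of $\cV_0$. By the same gaps,
$y$ acts on $\cV^{\ge d_j}/\cV^{>d_j}$. It does so by a linear form $l_{j,\tau}(z,t)$ that
depends regularly on $\tau$. Therefore $y-l_{j,\tau}$ divides $\chi_\tau$, and it defines a
line $L_{j,\tau}$ with $L_{j,0}=L_j$. Near $0$ these ten lines are distinct, and none of them
lies in the smooth cubic $D_\tau$. So their union is $\{\psi_{3,\tau}=0\}$, which proves (i).

\smallskip
\emph{Step 3: the marked points persist.}
Fix $j$. The variety
$$
\Sigma=\{(q,\tau)\mid q\in D_\tau\cap L_{j,\tau}\}
$$
is finite and \'etale of degree $3$ over $T$. Let $\Sigma'\subset\Sigma$ be the open subset
where $C_\tau$ has embedding dimension at most $2$ at $q$. By Step 1, the generic rank of
$x^2\colon\cV_\tau\to\cV_\tau(2)$ is $\sum_i(m_i-2)$ for every $\tau$. Let
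$\Sigma''\subset\Sigma$ be the open subset where $x^2$ attains this rank at $\pi(q,\tau)$.
The cokernel of $x^2$ is $\pi_*\cO_{C_\tau\cap2H}(2)$. So $(q,\tau)\in\Sigma''$ if and only
if $C_\tau\cap2H$ has no embedded point in the fibre of $\pi$ through $q$.

We claim that $\Sigma'\cap\Sigma''=\emptyset$. Let $(q,\tau)\in\Sigma'$. Near $q$, the curve
$C_\tau$ is a divisor $\xi^{m_j}\eta=0$ on a smooth surface germ, where $\xi$ and $\eta$
define $L_{j,\tau}$ and $D_\tau$. On this surface $x=a\xi\eta$, and $\xi\nmid a$ because $x$
generates the maximal ideal of $C_\tau$ at the generic point of $L_{j,\tau}$. The ideal of
$C_\tau\cap2H$ is therefore
$$
(x^2,\xi^{m_j}\eta)=\xi^2\eta\cdot(a^2\eta,\ \xi^{m_j-2}).
$$
Since $m_j\ge3$, the last factor is a proper ideal, primary to the maximal ideal. So $q$ is
an embedded point of $C_\tau\cap2H$, and the claim follows.

By Lemma \ref{lem-local} and the choice of $o$, the point $(q_j,0)$ lies in $\Sigma'$ and
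the other two points over $0$ lie in $\Sigma''$. As $\Sigma\to T$ is a closed map, we may
assume that $\Sigma=\Sigma'\sqcup\Sigma''$. Then $\Sigma'\to T$ is finite and \'etale of
degree one. Its inverse is the required map $\tau\mapsto q_{j,\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-families}]
The existence of a dominant rational map between two given varieties is not affected by an
extension of algebraically closed fields. So we may assume that $K$ is uncountable. Then an
irreducible variety is not a countable union of proper closed subsets.

\smallskip
(a). The curves of a given degree in $H$ form a projective space, so let $m=2$. By
Proposition \ref{prop-double}, every curve in $2H$ is given by data $(M,h,v)$. For fixed
$G_0$ and $G_1$ these data are subject only to the open conditions (T1) and (T3), so they
form an open subset of an affine space. The ideal of the curve is generated by $x^2$ and the
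maximal minors of $\cB$. By Lemma \ref{lem-syz}(iv), the Hilbert functions of the ideal and
of the Hartshorne-Rao module depend only on $G_0$ and $G_1$. Hence this open set maps by a
morphism to a single cohomology stratum. Every stratum is a countable union of such images,
so each of its components is the closure of one of them.

\smallskip
(b) and (c). Use the curves of type (I) for (b) and those of type (II) for (c). Accordingly,
let $T$ run through the irreducible components of all cohomology strata, or of all the
schemes $H_{d,g}(mH)$. There are countably many such $T$. Let $\mathcal D$ be the
irreducible variety of all $(D,q_1,\dots,q_{10})$, where $D\subset H$ is a smooth cubic and
the $q_j\in D$ are distinct.

By Proposition \ref{prop-rigid}, each of our curves that lies in $T$ has an open
neighbourhood $U\subset T$ with a morphism
$$
U\to\mathcal D,\qquad\tau\mapsto(D_\tau,q_{1,\tau},\dots,q_{10,\tau}).
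$$
As $T$ is noetherian, finitely many of these sets $U$ cover all of our curves in $T$. By
parts (i) and (ii) of that proposition, the cubic $D_\tau$ and the set $\{q_{j,\tau}\}$ are
determined by $C_\tau$. So if $C_\tau$ is one of our curves, then it is mapped to the point
of $\mathcal D$ from which it was built, up to a permutation of the $q_j$. Our construction
can start from any point of $\mathcal D$. Hence $\mathcal D$ is the union of countably many
images of such morphisms and their translates under the symmetric group. One of these
morphisms is therefore dominant.

Let $q_{11}$ be the third point of $D$ on the line through $q_1$ and $q_2$. This defines a
rational map $\mathcal D\dashrightarrow\cM_{1,11}$. It is dominant, because an $11$-pointed
curve of genus one can be embedded in $H$ by $|q_1+q_2+q_{11}|$. Thus some $T$ dominates
$\cM_{1,11}$. By \cite{BiF}, Theorem 3, the variety $\overline{\cM}_{1,11}$ has Kodaira
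dimension $0$. So it is not unirational, and neither is $T$.
\end{proof}

Dominating $\cM_{1,11}$ is a known way to rule out unirationality; see \cite{T} for a recent
instance concerning moduli of surfaces.

\begin{thebibliography}{99}

\bibitem{AP} H.~Abo, C.~Peterson, \emph{Implementation of Kumar's correspondence},
arXiv:math/0601423.

\bibitem{A} M.~Amasaki, \emph{Preparatory structure theorem for ideals defining space
curves}, Publ. Res. Inst. Math. Sci. \textbf{19} (1983), 493--518.

\bibitem{BF} C.~B\u{a}nic\u{a}, O.~Forster, \emph{Multiplicity structures on space curves},
Contemp. Math. \textbf{58} (1986), 47--64.

\bibitem{BNR} A.~Beauville, M.~S.~Narasimhan, S.~Ramanan, \emph{Spectral curves and the
generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989), 169--179.

\bibitem{BiF} G.~Bini, C.~Fontanari, \emph{Moduli of curves and spin structures via
algebraic geometry}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3207--3217.

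\bibitem{CGN} N.~Chiarli, S.~Greco, U.~Nagel, \emph{Normal form for space curves in a double
plane}, arXiv:math/0311536.

\bibitem{DN} R.~Di Gennaro, U.~Nagel, \emph{The equations of space curves on a quadric},
arXiv:math/0512300.

\bibitem{E} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
Graduate Texts in Math. \textbf{150}, Springer, 1995.

\bibitem{HS} R.~Hartshorne, E.~Schlesinger, \emph{Curves in the double plane}, Comm. Algebra
\textbf{28} (2000), 5655--5676.

\bibitem{MDP} M.~Martin-Deschamps, D.~Perrin, \emph{Sur la classification des courbes
gauches}, Ast\'erisque \textbf{184--185} (1990).

\bibitem{MK} N.~Mohan Kumar, \emph{Construction of rank two vector bundles on $\PP^4$ in
positive characteristic}, Invent. Math. \textbf{130} (1997), 277--286.

\bibitem{NS} S.~Nollet, E.~Schlesinger, \emph{Curves on a double surface},
arXiv:math/0112168.

\bibitem{R} A.~P.~Rao, \emph{Liaison among curves in $\PP^3$}, Invent. Math. \textbf{50}
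(1978/79), 205--217.

\bibitem{T} P.~Q.~B.~Tran, \emph{Surfaces with canonical hyperplane sections and their moduli
spaces}, arXiv:2611.41615.

\end{thebibliography}

\end{document}
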